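\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{{\rm cap}}
\newcommand{\dd}{\, d}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Hardy's inequality, uniform perfectness and fatness]{A short
proof of the equivalence of Hardy's inequality, uniform perfectness
and uniform fatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Korte and Shanmugalingam: in a
  complete Ahlfors $Q$--regular space with a $(1,Q)$--Poincar\'e
  inequality, $Q$--Hardy's inequality on an open set forces the
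  complement to be uniformly $(Q-\varepsilon)$--fat. The same argument
  gives the converse and the equivalence with uniform perfectness. It
  follows one sequence of balls, along which the energy is halved at
  each step. No Hausdorff content or potential theory is used, and the
  Keith--Zhong theorem is replaced by a pointwise estimate that we
  prove in a page.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns open sets $\Omega$ in a $Q$--dimensional metric
measure space $X$ on which Hardy's inequality
\[
\int_\Omega\frac{|u(x)|^Q}{\dist(x,X\setminus\Omega)^Q}\dd\mu(x)\leq
c_H\int_\Omega g_u^Q\dd\mu
\]
holds for functions with zero boundary values. Here $g_u$ plays the
role of $|\nabla u|$. Korte and Shanmugalingam~\cite{KS} proved that
the complement of such a set is uniformly $(Q-\varepsilon)$--fat for
some $\varepsilon>0$, and that the inequality is equivalent both to
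uniform fatness and to uniform perfectness of the complement. Our aim
is a simpler proof of these results. In $\R^n$ the equivalence with
$n$--fatness goes back to Ancona~\cite{An} for $n=2$ and to
Lewis~\cite{Lew} in general. For uniform perfectness in the plane, see
Sugawa~\cite{Su}.

The proof in~\cite{KS} bounds the Hausdorff content of a uniformly
perfect set by merging the balls of a cover, and then appeals to three
theorems. The Keith--Zhong theorem~\cite{KZ} lowers the exponent in
the Poincar\'e inequality, Theorem~5.9 of~\cite{HK} converts content
into capacity, and a theorem of Bj\"orn, MacManus and
Shanmugalingam~\cite{BMS} leads from fatness back to Hardy's
inequality. Alternatives to some of these steps have appeared since.
The last theorem has an elementary proof in~\cite{KLT}, and content
bounds are derived from Assouad dimensions in~\cite{Leh}; see
also~\cite{RSV}. Self--improvement for general exponents is treated
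in~\cite{LTV}, in~\cite{EV} and, for Haj{\l}asz gradients,
in~\cite{CV}. As far as we know, every earlier route to
$(Q-\varepsilon)$--fatness in the present setting quotes the
Keith--Zhong theorem.

We use none of these results. A ball centered on a uniformly perfect
set contains two disjoint balls of comparable size, again centered on
the set, and one of the two carries at most half of the energy.
Repeating this choice leads to a single point of the set, and a
geometric series compares the value of the function there with its
values elsewhere. The resulting inequality, Lemma~\ref{lemma:halving},
gives both fatness and Hardy's inequality in a few lines. Splitting a
ball in two is the familiar way to build a Cantor set inside a
uniformly perfect set, see~\cite{JV} and~\cite{Su}. The saving comes
from following only one branch, chosen according to the function, so
that there is no content or measure to estimate.

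To get below the exponent $Q$ we need a pointwise estimate of
Keith--Zhong type for Lipschitz functions, which is proved in
Section~\ref{sec:kz}. The estimate is known, and so are the ideas in
its proof. Averaging Lipschitz extensions over many levels comes
from~\cite{KZ}, see also~\cite{KLVZ}. The level set bound and the
absorption in a pointwise inequality are due to
Eriksson-Bique~\cite{EB}. We combine them by working with the best
constant for one fixed function, which makes sharp maximal functions
and the modification of curves unnecessary.

\section{Preliminaries}

Throughout, $Q>1$ and $(X,d,\mu)$ is a complete metric space with a
Borel regular measure that is \emph{$Q$--regular}:
\[
c_A^{-1}r^Q\leq\mu(B(x,r))\leq c_A r^Q\qquad\text{for }x\in X,\ r>0.
\]
In particular $X$ is unbounded, as in~\cite[Section~3]{KS}. Balls are
open, $tB(x,r)=B(x,tr)$, and $u_B=\fint_Bu\dd\mu$ is the mean value of
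$u$ over $B$.

A Borel function $g\geq0$ is an \emph{upper gradient} of
$u:X\to\R$ if
\[
|u(x)-u(y)|\leq\int_\gamma g\dd s
\]
for each rectifiable curve $\gamma$ with end points $x$ and $y$. It is
a \emph{$p$--weak upper gradient} if, for some Borel function
$0\leq\rho\in L^p(X)$, this holds whenever $\int_\gamma\rho\dd
s<\infty$. In that case $g+\eta\rho$ is an upper gradient for every
$\eta>0$. By the Vitali--Carath\'eodory theorem, a $p$--weak upper
gradient in $L^p(X)$ is therefore an $L^p$--limit of lower
semicontinuous upper gradients.

The space $N^{1,p}(X)$ consists of the functions in $L^p(X)$ that have
a $p$--weak upper gradient in $L^p(X)$, and $N^{1,p}_0(\Omega)$ of
those among them that vanish $p$--quasieverywhere outside $\Omega$. We
choose representatives that are real-valued and vanish everywhere
outside $\Omega$. The minimal $p$--weak upper gradient $g_u$ of such a
function is zero almost everywhere outside $\Omega$. For these facts
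see~\cite[Chapters~1 and~2]{BB}.

We say that $X$ supports a \emph{weak $(1,p)$--Poincar\'e inequality}
if there are $c_P>0$ and $\tau\geq1$ such that
\[
\fint_B|u-u_B|\dd\mu\leq c_P\,r\left(\fint_{\tau B}g^p\dd\mu\right)^{1/p}
\]
whenever $B$ is a ball of radius $r$ and $g$ is a $p$--weak upper
gradient of a locally integrable function $u$. \emph{We always assume
this for $p=Q$}, and call $Q$, $c_A$, $c_P$ and $\tau$ the data.
Closed balls of $X$ are compact, and $X$ is quasiconvex: any two
points $x,y$ are joined by a curve of length at most $Cd(x,y)$,
see~\cite[Theorem~4.32]{BB}. Since $X$ is connected and unbounded,
each function $d(x,\cdot)$ takes all positive values.

For $s\geq1$ we write
\[
M_sf(x)=\sup_{B\ni x}\left(\fint_B|f|^s\dd\mu\right)^{1/s}.
\]
This function is lower semicontinuous. By the Hardy--Littlewood
maximal theorem, $M_1$ is of weak type $(1,1)$ and $M_s$ is bounded on
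$L^t(X)$ for $t>s$, see~\cite[Section~3.2]{BB}. If $v$ is Lipschitz
and $h$ is an upper gradient of $v$, then for all $x,y\in X$
\begin{equation}\label{eqn:telescope}
  |v(x)-v(y)|\leq C\,d(x,y)\max\{M_Qh(x),M_Qh(y)\},
\end{equation}
with $C$ depending only on the data. This is the usual telescoping
estimate~\cite[Theorem~3.2]{HaK}: with $\ell=d(x,y)$, apply the
Poincar\'e inequality to the balls $B(x,2^{1-k}\ell)$ and
$B(y,2^{-k}\ell)$, $k\geq0$, and sum the differences of consecutive
mean values.

From now on $\Omega\subsetneq X$ is open and $E=X\setminus\Omega$.

\begin{definition}
  For $F\subset U\subset X$ with $U$ open, the \emph{$p$--capacity}
  $\Ca_p(F,U)$ is the infimum of $\int_Xg^p\dd\mu$, where $g$ is a
  $p$--weak upper gradient of a measurable function $w:X\to[0,1]$ with
  $w=1$ on $F$ and $w=0$ outside $U$. The set $E$ is \emph{uniformly
  $p$--fat} if there is $c_0>0$ such that
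  \[
  \Ca_p(E\cap B,2B)\geq c_0\,\Ca_p(B,2B)
  \]
  for all balls $B$ centered in $E$.
\end{definition}

A Lipschitz cutoff function shows that, for a ball $B$ of radius $r$,
\begin{equation}\label{eqn:upper}
  \Ca_p(B,2B)\leq Cr^{Q-p}.
\end{equation}

\begin{definition}
  The set $E$ is \emph{uniformly perfect} with constant $c_{UP}$ if it
  has more than one point and meets $B(x,c_{UP}r)\setminus B(x,r)$
  whenever $x\in E$, $r>0$ and $E\not\subset B(x,c_{UP}r)$.
\end{definition}

Thus $E$ is uniformly perfect and unbounded exactly when it meets all
these annuli.

\begin{definition}
  The set $\Omega$ satisfies \emph{$Q$--Hardy's inequality} if there
  is $c_H<\infty$ such that for all $u\in N^{1,Q}_0(\Omega)$
  \[
  \int_\Omega\frac{|u(x)|^Q}{\dist(x,E)^Q}\dd\mu(x)\leq
  c_H\int_\Omega g_u^Q\dd\mu.
  \]
\end{definition}

\section{Main results}

The following is Theorem~3.1 of~\cite{KS}.

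\begin{theorem}\label{theorem:main}
  Let $X$ be a complete $Q$--regular space with a weak
  $(1,Q)$--Poincar\'e inequality. If the open set $\Omega\subsetneq X$
  satisfies $Q$--Hardy's inequality, then $E=X\setminus\Omega$ is
  uniformly $(Q-\varepsilon)$--fat for some $\varepsilon>0$. Both
  $\varepsilon$ and the fatness constant depend only on $c_H$ and the
  data.
\end{theorem}

As in~\cite{KS}, we pass through uniform perfectness, so that the
theorem is the combination of Lemma~\ref{lemma:up} and
Theorem~\ref{theorem:fat}. The first step is a variant of the test
function argument given there. One logarithm serves both for Hardy's
inequality and for the capacity bound
\begin{equation}\label{eqn:density}
  \Ca_p(E\cap B,2B)\geq c_1r^{Q-p}\qquad
  \text{for all }B=B(x_0,r),\ x_0\in E,\ r>0.
\end{equation}

\begin{lemma}\label{lemma:up}
  Suppose that $\Omega$ satisfies $Q$--Hardy's inequality, or
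  that~\eqref{eqn:density} holds for some $1\leq p\leq Q$ and $c_1>0$.
  Then $E$ is uniformly perfect and unbounded, quantitatively.
\end{lemma}

\begin{proof}
  Let $x_0\in E$, $r>0$ and $R=e^mr$, where $m\geq3$ is an integer,
  and suppose that $E$ misses $B(x_0,R)\setminus B(x_0,r)$. It
  suffices to bound $m$. Write $\varrho=d(x_0,\cdot)$ and
  $A_k=\{e^kr\leq\varrho<e^{k+1}r\}$. Since $A_k$ contains a ball of
  radius $e^kr/2$,
  \[
  C^{-1}\leq\int_{A_k}\varrho^{-Q}\dd\mu\leq C.
  \]
  The Lipschitz function $\phi=\min\{m,\log^+(\varrho/r)\}$ has the
  upper gradient $g=\varrho^{-1}\chi_{A_0\cup\dots\cup A_{m-1}}$, and
  $\int_Xg^Q\dd\mu\leq Cm$.

  In the first case we test Hardy's inequality with
  $\min\{\phi,m-\phi\}$, which has bounded support and vanishes on
  $E$. As $\dist(\cdot,E)\leq\varrho$, we get
  \[
  m^{Q+1}\leq C\sum_{k=0}^{m-1}\min\{k,m-1-k\}^Q\leq Cc_Hm.
  \]
  In the second case, $1-\phi/m$ equals $1$ on $E\cap B(x_0,R)$ and
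  vanishes outside $B(x_0,R)$. By H\"older's inequality,
  \[
  c_1R^{Q-p}\leq m^{-p}\int_{B(x_0,R)}g^p\dd\mu\leq
  Cm^{-p(1-1/Q)}R^{Q-p}.
  \]
  Either inequality bounds $m$.
\end{proof}

In the second step, $q\in(1,Q)$ is the exponent of
Lemma~\ref{lemma:kz} below, which depends only on the data.

\begin{theorem}\label{theorem:fat}
  Let $E$ be uniformly perfect and unbounded, and let $p$ satisfy
  \begin{equation}\label{eqn:p}
    q<p\leq Q\qquad\text{and}\qquad(2c_{UP}+1)^{Q-p}<2.
  \end{equation}
  Then~\eqref{eqn:density} holds with $c_1$ depending only on $p$,
  $c_{UP}$ and the data. In particular, $E$ is uniformly $p$--fat.
\end{theorem}

We need two lemmas that do not involve $E$. The first is proved in
Section~\ref{sec:kz}.

\begin{lemma}\label{lemma:kz}
  There are $q\in(1,Q)$ and $C$, depending only on the data, with the
  following property. If $u$ is Lipschitz and $g$ is a bounded lower
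  semicontinuous upper gradient of $u$ with $\inf g>0$, then for all
  $x,y\in X$
  \[
  |u(x)-u(y)|\leq C\,d(x,y)\max\{M_qg(x),M_qg(y)\}.
  \]
\end{lemma}

The second is a standard reduction to Lipschitz functions,
cf.~\cite[Proposition~2.17]{HK}.

\begin{lemma}\label{lemma:lip}
  Let $g$ be a lower semicontinuous upper gradient of $u:X\to\R$ with
  $\inf g>0$, and let $z\in X$. For $N=1,2,\dots$ there is a Lipschitz
  function $u_N$ with the upper gradient $g_N=\min\{g,N\}$ such that
  $u_N(z)=0$ and $|u-u(z)|\leq\sup_Nu_N$ on $X$.
\end{lemma}

\begin{proof}
  Let $u_N(x)$ be the infimum of $\int_\gamma g_N\dd s$ over the
  rectifiable curves from $z$ to $x$. Then $u_N(z)=0$, $g_N$ is an
  upper gradient of $u_N$, and $u_N$ is Lipschitz by quasiconvexity.

  Suppose that $x\neq z$ and $b=\sup_Nu_N(x)<\infty$. Choose curves
  $\gamma_N:[0,1]\to X$ from $z$ to $x$, of constant speed $\ell_N$,
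  with $\int_{\gamma_N}g_N\dd s\leq b+1/N$. The speeds are bounded
  because $\inf g>0$. By the Arzel\`a--Ascoli theorem, along a
  subsequence $\ell_N\to\ell$ and $\gamma_N$ converges uniformly to an
  $\ell$--Lipschitz curve $\gamma$. Lower semicontinuity gives
  $g(\gamma(t))\leq\liminf g_N(\gamma_N(t))$, so by Fatou's lemma
  \[
  |u(x)-u(z)|\leq\ell\int_0^1g(\gamma(t))\dd t\leq
  \liminf\int_{\gamma_N}g_N\dd s\leq b.\qedhere
  \]
\end{proof}

We come to the halving argument. In the rest of this section $C$ may
depend on $p$ and $c_{UP}$.

\begin{lemma}\label{lemma:halving}
  Let $E$ and $p$ be as in Theorem~\ref{theorem:fat}, and let
  $B=B(x_0,r)$ with $x_0\in E$. Suppose that $u:X\to\R$ vanishes on
  $E\cap B$ and has a lower semicontinuous upper gradient $g$. Then,
  with $G=M_qg$,
  \[
  |u(x)|\leq Cr\left(G(x)+\Bigl(\fint_BG^p\dd\mu\Bigr)^{1/p}\right)
  \qquad\text{for all }x\in4B.
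  \]
\end{lemma}

\begin{proof}
  We may assume that $a=(\fint_BG^p\dd\mu)^{1/p}$ is finite. We may
  also assume that $\inf g>0$, since $M_q(g+\delta)\leq G+\delta$ and
  we can let $\delta\to0$.

  Put $\theta=1/(2c_{UP}+1)$ and $r_k=\theta^kr$. Starting from
  $B_0=B$, we choose balls $B_k=B(x_k,r_k)$ with $x_k\in E$. Given
  $B_k$, uniform perfectness provides $x'\in E$ with
  \[
  2r_{k+1}\leq d(x_k,x')<2c_{UP}r_{k+1}=r_k-r_{k+1}.
  \]
  The balls $B(x_k,r_{k+1})$ and $B(x',r_{k+1})$ are disjoint, and
  their closures lie in $B_k$. Let $B_{k+1}$ be one of them for which
  \[
  \int_{B_{k+1}}G^p\dd\mu\leq\frac12\int_{B_k}G^p\dd\mu.
  \]
  The centers converge to a point $z\in E\cap B$, so $u(z)=0$. Pick
  $y_k\in B_k$ with $G(y_k)^p\leq\fint_{B_k}G^p\dd\mu\leq
  c_A^22^{-k}\theta^{-kQ}a^p$. Then
  \[
  r_kG(y_k)\leq Cra\,(2\theta^{Q-p})^{-k/p},
  \]
  and $2\theta^{Q-p}>1$ by~\eqref{eqn:p}. Hence $\sum_kr_kG(y_k)\leq
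  Cra$.

  Let $u_N$ be given by Lemma~\ref{lemma:lip} for this point $z$. Then
  $u_N(y_k)\to0$ and $M_qg_N\leq G$. We apply Lemma~\ref{lemma:kz} to
  $u_N$ along the sequence $x,y_0,y_1,\dots$. As $d(x,y_0)<5r$ and
  $d(y_k,y_{k+1})<2r_k=2r_{k+1}/\theta$, this gives
  \[
  u_N(x)\leq CrG(x)+C\sum_{k=0}^\infty r_kG(y_k)\leq Cr\,(G(x)+a).
  \]
  Now take the supremum over $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fat}]
  Let $w$ be a test function for $\Ca_p(E\cap B,2B)$. It is enough to
  consider lower semicontinuous upper gradients $g$ of $w$. The
  function $u=1-w$ vanishes on $E\cap B$ and equals $1$ on the ball
  $B'=B(y,r)\subset4B\setminus2B$, where $d(x_0,y)=3r$. Raise the
  inequality of Lemma~\ref{lemma:halving} to the power $p$ and
  integrate over $B'$. Since $p>q$, the maximal theorem yields
  \[
  r^{Q-p}\leq C\int_X(M_qg)^p\dd\mu\leq C\int_Xg^p\dd\mu.
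  \]
  This is~\eqref{eqn:density}, and fatness follows
  from~\eqref{eqn:upper}.
\end{proof}

Condition~\eqref{eqn:p} holds for all $p<Q$ close enough to $Q$, so
Theorem~\ref{theorem:main} is proved.

Lemma~\ref{lemma:halving} also contains a pointwise Hardy inequality.
We integrate it in the manner of Haj{\l}asz~\cite{Ha} and
Kinnunen--Martio~\cite{KM}.

\begin{theorem}\label{theorem:hardy}
  If $E$ is uniformly perfect and unbounded, then $\Omega$ satisfies
  $Q$--Hardy's inequality, with $c_H$ depending only on $c_{UP}$ and
  the data.
\end{theorem}

\begin{proof}
  Fix $p<Q$ satisfying~\eqref{eqn:p}. Let $u\in N^{1,Q}_0(\Omega)$,
  let $g$ be a lower semicontinuous upper gradient of $u$, and put
  $G=M_qg$. Each $x\in\Omega$ lies in a ball of radius $2\dist(x,E)$
  centered in $E$, so by Lemma~\ref{lemma:halving}
  \[
  \frac{|u(x)|}{\dist(x,E)}\leq C\,\bigl(G(x)+M_pG(x)\bigr).
  \]
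  As $M_q$ and $M_p$ are bounded on $L^Q(X)$, the $L^Q$--norm of the
  right-hand side is at most $C\|g\|_{L^Q(X)}$. Let $g\to g_u$ in
  $L^Q(X)$.
\end{proof}

Before collecting the equivalences, we make one convention explicit.
In deducing anything \emph{from} $p$--fatness, we consider exponents
$1\leq p\leq Q$ for which balls have capacity of the natural size:
\begin{equation}\label{eqn:lower}
  \Ca_p(B,2B)\geq c\,r^{Q-p}\qquad
  \text{for all }B=B(x_0,r),\ x_0\in E,\ r>0.
\end{equation}
A weak $(1,p)$--Poincar\'e inequality implies~\eqref{eqn:lower}.
Indeed, a test function $w$ equals $1$ on $B$ and $0$ on the ball $B'$
used above, so that $\fint_{4B}|w-w_{4B}|\dd\mu\geq1/C$. Thus the
convention is no restriction for $p=Q$. For $p<Q$ it is implicit
in~\cite{KS}, where the passage from $p$--fatness to uniform
perfectness is made under the $(1,p)$--Poincar\'e inequality.

\begin{theorem}\label{theorem:equiv}
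  Let $X$ be as in Theorem~\ref{theorem:main}, let $\Omega\subsetneq
  X$ be open, and let $E=X\setminus\Omega$. Each of the following
  statements implies the others, quantitatively.
  \begin{enumerate}
  \item[(1)] $Q$--Hardy's inequality holds on $\Omega$.
  \item[(2)] $E$ is uniformly perfect and unbounded.
  \item[(3)] $E$ is uniformly $Q$--fat.
  \item[(4)] $E$ is uniformly $p$--fat for some $p=Q-\varepsilon<Q$
    satisfying~\eqref{eqn:lower}.
  \end{enumerate}
  If $\Omega$ is bounded, the unboundedness in {\rm(2)} is automatic.
\end{theorem}

\begin{proof}
  Each of (3) and (4) gives~\eqref{eqn:density}. Hence (1), (3) and
  (4) all imply (2) by Lemma~\ref{lemma:up}. Conversely, (2) implies
  (1) by Theorem~\ref{theorem:hardy}. It implies (3) and (4) by
  Theorem~\ref{theorem:fat}, because~\eqref{eqn:lower} follows
  from~\eqref{eqn:density} by the monotonicity of capacity.
\end{proof}

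\begin{remark}
  The proof gives $(Q-\varepsilon)$--fatness for every positive
  \[
  \varepsilon<\min\left\{Q-q,\ \frac{\log2}{\log(2c_{UP}+1)}\right\}.
  \]
  The corresponding remark in~\cite{KS} has the somewhat better
  quantity $c_{UP}+2$ in place of $2c_{UP}+1$.
\end{remark}

\section{Keith--Zhong type estimate}\label{sec:kz}

In this section we derive Lemma~\ref{lemma:kz}
from~\eqref{eqn:telescope}. We take $q=Q-1/n$, where the integer
$n>1/(Q-1)$ is fixed at the end. The constants $C$ depend only on the
data, and not on $n$.

\begin{proof}[Proof of Lemma~\ref{lemma:kz}]
  Put $G=M_qg$. This function is bounded, and $G\geq g$ everywhere
  because $g$ is lower semicontinuous. Let $A$ be the least constant
  for which
  \[
  |u(x)-u(y)|\leq A\,d(x,y)\max\{G(x),G(y)\}\qquad\text{for all }x,y\in X.
  \]
  It is finite, since $u$ is Lipschitz and $\inf G>0$. Fix $x$ and
  $y$, and set
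  \[
  \lambda=\max\{G(x),G(y)\},\qquad U_j=\{G>2^j\lambda\},\quad
  j=1,\dots,n.
  \]

  By the definition of $A$, the restriction of $u$ to $X\setminus U_j$
  is $2^j\lambda A$--Lipschitz. Let $u_j$ be its McShane extension to
  $X$, which has the same Lipschitz constant. Then
  $2^j\lambda(1+A\chi_{U_j})$ is an upper gradient of $u_j$. Indeed,
  let $\gamma$ be a curve of unit speed. The Lipschitz functions
  $u_j\circ\gamma$ and $u\circ\gamma$ agree on $\gamma^{-1}(X\setminus
  U_j)$, so almost everywhere on this set
  \[
  |(u_j\circ\gamma)'|=|(u\circ\gamma)'|\leq g\circ\gamma\leq2^j\lambda.
  \]
  Elsewhere $|(u_j\circ\gamma)'|\leq2^j\lambda A$ almost everywhere.
  It follows that the mean $v=\frac1n\sum_{j=1}^nu_j$, which agrees
  with $u$ at $x$ and $y$, has the upper gradient
  \[
  h=\lambda\Bigl(2^n+\frac An\,H\Bigr),\qquad\text{where }
  H=\sum_{j=1}^n2^j\chi_{U_j}.
  \]

  Next we show that every ball $B$ containing $x$ or $y$ satisfies
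  \begin{equation}\label{eqn:level}
    \mu(B\cap U_j)\leq C\,2^{-jq}\mu(B).
  \end{equation}
  This is trivial if $2^{jq}<3^Qc_A^2$, so assume the contrary. If a
  ball $B'$ meets $B$, then $B'\subset3B$ or $B\subset3B'$. In the
  latter case $3B'$ contains $x$ or $y$, and
  \[
  \fint_{B'}g^q\dd\mu\leq3^Qc_A^2\lambda^q\leq(2^j\lambda)^q.
  \]
  Hence $M_1(g^q\chi_{3B})>(2^j\lambda)^q$ on $B\cap U_j$. As
  $\fint_{3B}g^q\dd\mu\leq\lambda^q$, the weak type $(1,1)$ estimate
  gives~\eqref{eqn:level}.

  At each point, $H$ is at most twice the largest term of its sum.
  Therefore $H^Q\leq2^Q\sum_j2^{jQ}\chi_{U_j}$, and
  by~\eqref{eqn:level}
  \[
  \fint_BH^Q\dd\mu\leq C\sum_{j=1}^n2^{j(Q-q)}=C\sum_{j=1}^n2^{j/n}\leq Cn.
  \]
  Thus $M_Qh\leq\lambda(2^n+CAn^{1/Q-1})$ at both $x$ and $y$.
  Applying~\eqref{eqn:telescope} to $v$, we obtain
  \[
  |u(x)-u(y)|=|v(x)-v(y)|\leq C\bigl(2^n+An^{1/Q-1}\bigr)\,d(x,y)\,\lambda.
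  \]
  Since $x$ and $y$ were arbitrary, $A\leq C2^n+Cn^{1/Q-1}A$. Because
  $Q>1$, we can fix $n$, depending only on the data, so that
  $Cn^{1/Q-1}\leq1/2$. Then $A\leq C2^{n+1}$, as required.
\end{proof}

\end{document}
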